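# A short proof of lossy kernelization for connected distance-$r$ domination on nowhere dense classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siebertz proved that Connected Distance-$r$ Dominating Set has, on every nowhere dense class and for every $\alpha>1$, an $\alpha$-approximate bi-kernel of polynomial size whose degree does not depend on $\alpha$. We give a short proof from two textbook properties of nowhere dense classes. The main step is to take a minimal subgraph into which all small subgraphs map homomorphically. One further lemma reduces the size to $O(k^{1+\varepsilon})$, which answers the question posed at the end of Siebertz's paper.

## 1. Introduction

Fix a nowhere dense class $\mathcal C$ and an integer $r\ge1$. A set $D$ *dominates* a set $Z$ in a graph $G$ if every vertex of $Z$ is within distance $r$ of $D$. A vertex set is *connected* if it is nonempty and induces a connected subgraph. Let $\gamma(G,Z)$ be the least size of a connected set dominating $Z$ in $G$, and put $\gamma(G)=\gamma(G,V(G))$.

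We use the definitions of [12, 16]. An *annotated instance* is a triple $(G,Z,k)$ with $k\ge1$. A set $D$ has value $\min\{|D|,k+1\}$ if it is connected and dominates $Z$, and value $\infty$ otherwise. The optimum value is thus $\min\{\gamma(G,Z),k+1\}$. Connected Distance-$r$ Dominating Set is the case $Z=V(G)$. As in [16], input graphs are assumed connected, since otherwise there is no feasible solution.

An *$\alpha$-approximate bi-kernel* consists here of two polynomial-time algorithms. The first maps an input $(G,k)$ to an annotated instance $(H,Z,k)$ of size bounded in terms of $k$. The second lifts any solution $D$ of that instance to a solution $\widehat D$ of $(G,k)$ with

$$
\frac{\operatorname{val}(\widehat D)}{\operatorname{Opt}(G,k)}\le\alpha\cdot\frac{\operatorname{val}(D)}{\operatorname{Opt}(H,Z,k)}. \tag{1}
$$

**Theorem 1** (Siebertz [16]). *There is a constant $a=a(\mathcal C,r)$ such that, for every $\alpha>1$, Connected Distance-$r$ Dominating Set on $\mathcal C$ has an $\alpha$-approximate bi-kernel with $O(k^a)$ vertices.*

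Throughout, hidden constants and the exponents of running times may depend on $\mathcal C$, $r$ and the other fixed parameters, such as $\alpha$ and $\varepsilon$. They never depend on the input.

### Previous work

Theorem 1 also appears in the paper of Eiben, Kumar, Mouawad, Panolan and Siebertz [4], together with a linear bound for $r=1$ on classes of bounded expansion. To our knowledge it is the best previous bound for nowhere dense classes, and no simpler proof has appeared. For $r=1$, lossy kernels or compressions are also known on biclique-free graphs [4] and on semi-ladder-free graphs [2]. There the degree grows as $\alpha\to1$. Keeping the degree independent of $\alpha$ is the main difficulty in Theorem 1.

The proof in [16] imports polynomial domination cores [9], the almost linear bound on the number of projection profiles [5], and existential first-order model checking. Its main part is a tree closure lemma for group Steiner trees. That lemma is proved by attaching subdivided trees to the graph, embedding the result in a subdivided lexicographic product, and charging paths to weakly reachable vertices.

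### What is new

**A simpler proof of Theorem 1** (Sections 3–5). The tree closure argument is replaced by a short lemma on homomorphisms (Lemma 3) and its consequence, Lemma 4. The proof needs no projection profiles, neighbourhood complexity, Steiner trees, auxiliary graphs or model checking. The kernel is computed by two greedy deletion procedures and shortest-path computations. Apart from the two facts in Section 2, everything is proved here, including the existence of cores.

**An almost linear bound** (Section 6). Siebertz [16, Conclusion] asked whether the size can be made almost linear. One more lemma shows that it can. We know of no earlier answer.

**Theorem 2.** *For all $\alpha>1$ and $\varepsilon>0$, Connected Distance-$r$ Dominating Set on $\mathcal C$ has an $\alpha$-approximate bi-kernel with $O(k^{1+\varepsilon})$ vertices.*

The new ingredients are Lemmas 3, 4 and 8. Lemmas 1, 2, 5 and 6 are known arguments, credited where they appear and included for completeness.

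## 2. Two standard facts

Closing a nowhere dense class under subgraphs keeps it nowhere dense, so we assume that $\mathcal C$ is closed under subgraphs.

**Fact A** (uniform quasi-wideness [13, 15]). *For every $d$ there is an $s$ such that for every $m$ there is an $N$ with the following property. If $G\in\mathcal C$ and $A\subseteq V(G)$ has at least $N$ vertices, then there are a set $S$ of at most $s$ vertices and $m$ vertices of $A\setminus S$ whose pairwise distances in $G-S$ exceed $d$.*

We need no bound on $N$.

Given a linear order on the vertices of a graph, let $W_d(v)$ be the set of vertices $u$ such that some $v$–$u$ path of length at most $d$ has $u$ as its least vertex. Replacing "path" by "walk" gives the same set.

**Fact B** (weak colouring numbers [14, 17]). *For every $d$ and $\eta>0$, every $n$-vertex graph in $\mathcal C$ has a vertex order with $|W_d(v)|=O(n^\eta)$ for all $v$.*

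For Theorem 1, this order is used only in the analysis.

## 3. Cores

The first lemma is the semi-ladder bound of Fabiański, Pilipczuk, Siebertz and Toruńczyk [6].

**Lemma 1.** *There is an $\ell=\ell(\mathcal C,r)$ such that no $G\in\mathcal C$ has vertices $a_1,b_1,\dots,a_\ell,b_\ell$ with*

$$
\operatorname{dist}(a_i,b_i)>r\ \text{ for all } i,\qquad \operatorname{dist}(a_i,b_j)\le r\ \text{ for all } i<j.
$$

*Proof.* Apply Fact A with $d=2r$ and $m=2(r+2)^s+1$, and let $\ell=N$. Suppose such vertices exist. The two conditions force the $a_i$ to be distinct, so Fact A gives a set $S$ and $m$ of the $a_i$ that are pairwise more than $2r$ apart in $G-S$.

By pigeonhole, three of them, $a_i,a_j,a_q$ with $i<j<q$, have the same vector $(\min\{\operatorname{dist}_G(\cdot,x),r+1\})_{x\in S}$. Take paths of length at most $r$ from $b_q$ to $a_i$ and to $a_j$. They cannot both avoid $S$. Say the path to $a_i$ contains $x\in S$; the other case is identical. Then $\operatorname{dist}(a_q,x)=\operatorname{dist}(a_i,x)$, so $\operatorname{dist}(a_q,b_q)\le r$, a contradiction. ∎

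Fix this $\ell$. A *$k$-core* of $A\subseteq V(G)$ in $G$ is a set $Q\subseteq A$ such that every set of at most $k$ vertices that dominates $Q$ also dominates $A$. A core of a nonempty set is nonempty, because the empty set dominates itself.

The next argument is the point-covering reduction of Langerman and Morin [10], which Guillemot [8] adapted to semi-ladder-free set systems.

**Lemma 2.** *Given $G\in\mathcal C$, $A\subseteq V(G)$ and $k\ge1$, one can find in polynomial time a $k$-core of $A$ with fewer than $(k+1)^\ell$ vertices.*

*Proof.* Start with $Q=A$. We show how to delete a vertex from any $k$-core $Q$ with $|Q|\ge(k+1)^\ell$.

Put $Y_0=Q$. As long as some vertex $a_i$ dominates at least a $1/(k+1)$ fraction of $Y_{i-1}$, but not all of it, let $Y_i$ be the part it dominates and pick $b_i\in Y_{i-1}\setminus Y_i$. For $i<j$ we have $b_j\in Y_i$, so $a_i$ dominates $b_j$ but not $b_i$. By Lemma 1, the process stops after at most $\ell-1$ steps. The final set $Y$ therefore has $|Y|\ge k+1$.

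Pick any $y\in Y$, and let $D$ be a set of at most $k$ vertices dominating $Q\setminus\{y\}$. Some vertex of $D$ dominates at least $(|Y|-1)/k\ge |Y|/(k+1)$ vertices of $Y$. Since the process stopped, this vertex dominates all of $Y$. So $D$ dominates $Q$, and hence $A$. Thus $Q\setminus\{y\}$ is a $k$-core of $A$. ∎

## 4. Folding small subgraphs

A *homomorphism* is a map between vertex sets that sends edges to edges. It sends connected sets to connected sets, and it increases neither sizes nor distances.

Fix an integer $h\ge1$, a graph $G$ and a nonempty set $Z\subseteq V(G)$. A *pattern* is a connected subgraph of $G$ that has at most $h$ vertices and meets $Z$. A pattern $F$ *folds into* a set $Y$ if some homomorphism $F\to G[Y]$ fixes every vertex of $V(F)\cap Z$. Call $Y\supseteq Z$ *rich* if every pattern folds into $Y$.

**Lemma 3.** *Fix $h\ge1$ and $\varepsilon>0$. Given $G\in\mathcal C$ and a nonempty $Z\subseteq V(G)$, one can find in polynomial time a rich set of size $O(|Z|^{1+\varepsilon})$.*

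*Proof.* The set $V(G)$ is rich, supersets of rich sets are rich, and richness can be tested by brute force in time $|V(G)|^{O(h)}$. So greedy deletion finds an inclusion-minimal rich set $Y$. We bound its size.

Let $H=G[Y]$, and choose $\eta>0$ with $1-\eta h=1/(1+\varepsilon)$. By Fact B, order $H$ so that all sets $W_h(v)$, taken in $H$, have size at most $c=O(|Y|^\eta)$. An *anchor* is a nonempty set of at most $h$ vertices contained in $W_h(z)$ for a single $z\in Z$. There are at most $c^h|Z|$ anchors.

For each anchor $S$, consider the subgraphs of $H$ that contain $S$ and have at most $h$ vertices. Up to isomorphisms fixing $S$ pointwise, they fall into at most $h2^{h^2}$ classes. Choose one representative of each class. Let $Y'\subseteq Y$ consist of the vertices of all these representatives. Then $Y'$ contains every anchor, and $|Y'|=O(c^h|Z|)$.

We claim that $Y'$ is rich. Folding a pattern into $Y$ produces a pattern contained in $H$, so it suffices to fold each pattern $F\subseteq H$ into $Y'$.

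Call a walk in $F$ *good* if it starts in $Z$ and ends at its least vertex. Let $K$ be the set of final vertices of good walks. A good walk from $z$ to $u$ contains a $z$–$u$ path of length less than $h$, so it shows that $u\in W_h(z)$. Hence

$$
V(F)\cap Z\subseteq K\subseteq Y'.
$$

Let $P$ be the vertex set of a component of $F-K$, and let $S\subseteq K$ be the set of its neighbours in $F$. We show that $S$ is an anchor. It is nonempty because $F$ is connected. Take a good walk from some $z\in Z$ to $w=\max S$.

- We have $w<\min P$. Otherwise, continuing the walk inside $P$ to $\min P$ would give a good walk, although $\min P\notin K$.
- Consequently, for every $u\in S$, continuing the walk through $P$ to $u$ gives a good walk. So $S\subseteq W_h(z)$.

Now map $F[S\cup P]$ to its representative by an isomorphism fixing $S$ pointwise. Do this for every component $P$, and use the identity on $K$. These maps agree where they overlap, and every edge of $F$ lies inside $K$ or inside one of the sets $S\cup P$. Together they fold $F$ into $Y'$, which proves the claim.

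By minimality, $Y=Y'$. Therefore $|Y|=O(|Y|^{\eta h}|Z|)$, that is, $|Y|=O(|Z|^{1+\varepsilon})$. ∎

Keeping one copy of each rooted isomorphism type is a familiar device for graphs of bounded tree-depth [15]. Applying Fact B to a subgraph rather than to the input is also done in [5, 16].

A small set may dominate arbitrarily many vertices of $Z$. However, by Lemma 2, a constant number of them force all the others. So its whole contribution is captured by one pattern.

**Lemma 4.** *Fix $t\ge1$ and $\varepsilon>0$. Given $G\in\mathcal C$ and a nonempty $Z\subseteq V(G)$, one can find in polynomial time an induced subgraph $H$ that contains $Z$, has $O(|Z|^{1+\varepsilon})$ vertices, and has the following property. For every connected $T\subseteq V(G)$ with $|T|\le t$, there is a connected $T'\subseteq V(H)$ with $|T'|\le|T|$ that dominates in $H$ every vertex of $Z$ that $T$ dominates in $G$.*

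*Proof.* Let $Y$ be given by Lemma 3 with $h=t+r(t+1)^\ell$, and put $H=G[Y]$. Given $T$, let $A$ be the set of vertices of $Z$ that it dominates in $G$. If $A$ is empty, any single vertex serves as $T'$.

Otherwise, let $Q$ be a $t$-core of $A$ **in $H$** with $|Q|<(t+1)^\ell$. The graph $G[T]$, together with a shortest path in $G$ from each vertex of $Q$ to $T$, is a pattern. Fold it into $Y$, and let $T'$ be the image of $T$. Then $T'$ is connected and $|T'|\le|T|\le t$. The fold fixes $Q$, so $T'$ dominates $Q$ in $H$. Hence it dominates $A$ in $H$. ∎

## 5. Proof of Theorem 1

As in [4, 16], we cut an optimal solution into small pieces, replace each piece, and reconnect. The next two lemmas are versions of the elementary lemmas used there.

**Lemma 5.** *Let $Z$ be a connected set in a graph, and let $D$ induce a subgraph with $p$ components. Suppose that every vertex of $Z$ is within distance $d$ of $D$, and that every component is within distance $d$ of $Z$. Then one can make $D$ connected, in polynomial time, by adding at most $2d(p-1)$ vertices.*

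*Proof.* For each component, consider the vertices of $Z$ within distance $d$ of it. These sets are nonempty and cover the connected set $Z$. So if $p>1$, two of them intersect or are joined by an edge. The corresponding components are then joined by a path with at most $2d$ inner vertices. Add this path to $D$ and repeat. ∎

**Lemma 6.** *Let $t\ge1$ be an integer. Every connected set of $n$ vertices is the union of $p\le 1+n/t$ connected sets, each of size at most $2t$, whose sizes sum to $n+p-1$.*

*Proof.* Take a rooted spanning tree. While it has more than $2t$ vertices, choose a deepest vertex $v$ with at least $t$ proper descendants. Each subtree rooted at a child of $v$ has at most $t$ vertices, so some of these subtrees have total size between $t$ and $2t-1$. Together with $v$, they form a piece. Delete these subtrees but keep $v$.

The final tree is the last piece. Each earlier piece deletes at least $t$ vertices and leaves exactly one of its vertices behind, which gives both counts. ∎

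**Proposition 7.** *Fix $\delta,\varepsilon>0$. Given a connected $G\in\mathcal C$, an integer $k\ge1$ and $A\subseteq V(G)$, one can in polynomial time either conclude that $\gamma(G)>k$, or find an induced subgraph $H$ and a set $Z$ with $A\subseteq Z\subseteq V(H)$ such that*

$$
|V(H)|=O\big((k+|A|)^{1+\varepsilon}\big)\qquad\text{and}\qquad \operatorname{Opt}(H,Z,k)\le(1+\delta)\operatorname{Opt}(G,k).
$$

*Proof.* Greedily choose a maximal set $X$ of vertices with pairwise distances greater than $2r$. No vertex dominates two of them, so $|X|>k$ implies $\gamma(G)>k$.

Suppose $|X|\le k$. Every vertex is within distance $2r$ of $X$. So Lemma 5, applied with the connected set $V(G)$ and $d=2r$, extends $X\cup A$ to a connected set $Z$ of size at most $(4r+1)(k+|A|)$. Put $t=\lceil(2r+1)/\delta\rceil$, and let $H$ be given by Lemma 4 for $Z$, with $2t$ in place of $t$.

Use Lemma 6 to cut a minimum connected set dominating $V(G)$ into pieces $T_1,\dots,T_p$. Their replacements $T_1',\dots,T_p'$ together dominate $Z$ in $H$. Discard those that dominate no vertex of $Z$ in $H$, and connect the union of the rest by Lemma 5, applied in $H$ with $d=r$. This gives

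$$
\gamma(H,Z)\le\gamma(G)+(p-1)+2r(p-1)\le\Big(1+\frac{2r+1}{t}\Big)\gamma(G)\le(1+\delta)\gamma(G).
$$

The inequality persists when $\gamma(H,Z)$ and $\gamma(G)$ are both capped at $k+1$. ∎

**Proof of Theorem 1.** Let $A$ be a $k$-core of $V(G)$ from Lemma 2. Apply Proposition 7 with $\delta=\alpha-1$ and $\varepsilon=1$.

If we learn that $\gamma(G)>k$, then $V(G)$ has the optimum value $k+1$. We output a one-vertex instance and lift every solution to $V(G)$.

Otherwise we output $(H,Z,k)$. It has $O(k^{2\ell})$ vertices, and $\ell$ depends only on $\mathcal C$ and $r$. If a solution $D$ is feasible and $|D|\le k$, we return $\widehat D=D$. This set is connected and dominates $A$ in $G$, so it dominates $V(G)$. In all other cases we return $\widehat D=V(G)$, whose value is at most $k+1$.

Thus $\operatorname{val}(\widehat D)\le\operatorname{val}(D)$ always holds. Together with $\operatorname{Opt}(H,Z,k)\le\alpha\operatorname{Opt}(G,k)$, this gives (1). ∎

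## 6. Almost linear size

Proposition 7 is already almost linear in $k+|A|$, so only the core needs to shrink. Exact $k$-cores can require quadratic size even on classes of bounded expansion (see [11, Section 4.1]). We therefore split the core into clusters and take a much smaller core of each cluster. A solution may then fail on some clusters, but on so few that we can afford to repair them.

The clusters come from the neighbourhood covers of Grohe, Kreutzer and Siebertz [7], used for domination by Amiri, Ossona de Mendez, Rabinovich and Siebertz [1]. In this section we also use the algorithmic form of Fact B: *for fixed $d$ and $\eta$, an order as in Fact B can be computed in polynomial time* [7].

**Lemma 8.** *Fix $\delta,\varepsilon>0$. Given $G\in\mathcal C$, $k\ge1$ and a nonempty $B\subseteq V(G)$ with $|B|\le(k+1)^\ell$, one can in polynomial time either conclude that $\gamma(G)>k$, or find $A\subseteq B$ of size $O(k^{1+\varepsilon})$ with the following property. Every connected set $D$ dominating $A$ in $G$ can be extended in polynomial time to a connected set $D^+$ that dominates $B$ and has size at most $(1+\delta)|D|$.*

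*Proof.* Lemma 4, with $Z=B$ and with both fixed parameters equal to $1$, gives an induced subgraph $J$ on $O(k^{2\ell})$ vertices. Compute an order of $J$ with

$$
c:=\max_{v\in V(J)}|W_{2r}(v)|=O(k^{\varepsilon/(\ell+1)}).
$$

The *centre* of $b\in B$ is the least vertex in the ball of radius $r$ around $b$ in $J$. Partition $B$ into *clusters* of vertices with the same centre. Each cluster is dominated by its centre.

Say that a vertex of $G$ *touches* a cluster if it dominates, in $G$, some vertex of that cluster. We claim that every $v\in V(G)$ touches at most $c$ clusters. Let $\{v'\}$ be the replacement of $\{v\}$ given by Lemma 4. If $v$ dominates $b\in B$, then $v'$ dominates $b$ in $J$. Walk from $v'$ to $b$, and then to the centre of $b$, along shortest paths of $J$. This walk has length at most $2r$ and stays in the ball of radius $r$ around $b$. So the centre of $b$ lies in $W_{2r}(v')$, which proves the claim.

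If there are more than $ck$ clusters, it follows that $\gamma(G)>k$. Otherwise put $m=\lceil 2rc/\delta\rceil$. Use Lemma 2 to find an $m$-core in $G$ of each cluster, and let $A$ be the union of these cores. Then

$$
|A|\le ck(m+1)^\ell=O(kc^{\ell+1})=O(k^{1+\varepsilon}).
$$

Let $D$ be a connected set dominating $A$. Call a cluster *bad* if $D$ does not dominate it. The vertices of $D$ that touch a cluster dominate its $m$-core, so a bad cluster is touched by more than $m$ vertices of $D$. By double counting, there are at most $c|D|/m\le\delta|D|/(2r)$ bad clusters.

Since $D$ touches each bad cluster, the centre of that cluster is within distance $2r$ of $D$. Add a shortest path from $D$ to each such centre. This adds at most $\delta|D|$ vertices, and the resulting set is connected and dominates $B$. ∎

**Proof of Theorem 2.** Choose $\delta,\varepsilon'>0$ with $(1+\delta)^2\le\alpha$ and $(1+\varepsilon')^2\le1+\varepsilon$. Let $B$ be a $k$-core of $V(G)$ from Lemma 2. Apply Lemma 8 to obtain $A$, and then Proposition 7 to obtain $(H,Z)$, both with parameters $\delta$ and $\varepsilon'$. If either reports $\gamma(G)>k$, proceed as in Theorem 1. Otherwise output $(H,Z,k)$, which has $O(k^{1+\varepsilon})$ vertices.

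For an infeasible solution, (1) holds trivially. A feasible solution $D$ is connected and dominates $A$ in $G$, so Lemma 8 extends it to $D^+$. If $|D^+|\le k$, return $D^+$, which dominates $V(G)$ because $B$ is a $k$-core. Otherwise return $V(G)$. In both cases,

$$
\operatorname{val}(\widehat D)\le\min\{|D^+|,k+1\}\le(1+\delta)\operatorname{val}(D).
$$

Together with $\operatorname{Opt}(H,Z,k)\le(1+\delta)\operatorname{Opt}(G,k)$, this gives (1). ∎

**Remark.** If $\mathcal C$ has bounded expansion, then orders with $|W_d(v)|=O(1)$ exist [17] and can be computed in polynomial time [3]. Then $c=O(1)$ in Lemmas 3 and 8, and the same proof gives $O(k)$ vertices for every $r$. This extends the linear bound stated in [4] for $r=1$.
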